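\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Learning the Jacobian matrix of chaotic dynamics from transition counts at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local rates of stretching and contraction decide how far a chaotic system can be forecast and how it can be steered. Often, however, one only records how many times the state has passed from one cell of a partition to another. Here we recover the whole Jacobian matrix from such counts, and determine the best possible order of accuracy. Consider a map with $s$ derivatives in $D$ dimensions, $n$ transitions, cells of side $h$, and noise of known law and amplitude $\sigma\ge0$. Where no component of the map has a vanishing gradient, an explicit iteration has uniform error of order $r^{s-1}$, with
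$r=\max\{h,\,(\log n/n)^{1/D},\,((h+\sigma)^2\log n/n)^{1/(2s+D)}\}$.
The sampling density need not be known, and the data may come from one mixing orbit. For independent transitions with Gaussian noise or none, no estimator does better. We also treat critical points, and apply the results analytically to chaotic maps in one and two dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Much of what one wants to know about an observed dynamical system is contained in its linearization. The determinant of the Jacobian matrix measures local dissipation, and its singular values and vectors give the strength and direction of local instability. These fields enter the computation of Lyapunov exponents, the assessment of forecasts and the control of chaos \cite{ER,KS,OGY}.

When states are measured precisely, the Jacobian matrix is usually obtained from local linear or polynomial fits \cite{ER,SS,BBA}. The accuracy of such fits is well understood. Optimal rates are known for noisy samples \cite{Stone}, for noiseless samples at random points \cite{Bauer}, and across all noise levels \cite{DeVore}.

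Statistical descriptions of dynamics keep much less. In Ulam's method the state space is divided into cells, and the Perron--Frobenius operator is replaced by the matrix $P_{ij}$ of transition probabilities from cell $j$ to cell $i$ \cite{Ulam,Froyland}. Such matrices have been used to measure stretching through finite-time entropies \cite{FPG}, to reconstruct one-dimensional maps \cite{NC}, and as targets for fitting models \cite{HBY}. The work closest to ours is that of Giorgini, Souza, Lippolis, Cvitanovi\'c and Schmid \cite{GSLCS}. For a map $f$ with Jacobian determinant $J$, and cell centres $C_j$, they obtained the approximate relations
\[
A_i=\sum_jP_{ij}\approx\sum_{x\in f^{-1}(C_i)}\frac1{|J(x)|},
\qquad
B_j=\max_iP_{ij}\le\min\Bigl\{\frac1{|J(C_j)|},1\Bigr\},
\]
and tested them numerically. They named higher dimensions, noise and scarce data as open difficulties.

Neither observable recovers the local Jacobian in general. The first mixes the preimages of a point, and the second need not approach its bound. For example, the cat map $(x_1,x_2)\mapsto(2x_1+x_2,x_1+x_2)$ sends a quarter of each square cell into each of four cells. Thus $B_j=1/4$ on every grid, although $J=1$.

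In this work we estimate the full matrix $\nabla f$ from $n$ transitions counted on a grid of mesh $h$ in $D$ dimensions, with noise of amplitude $\sigma$. If $f$ has $s>1$ derivatives and no row of $\nabla f$ vanishes, the uniform error is of order
\begin{equation}
h^{s-1}+\Bigl(\frac{\log n}{n}\Bigr)^{\frac{s-1}{D}}
+\Bigl(\frac{(h+\sigma)^2\log n}{n}\Bigr)^{\frac{s-1}{2s+D}} .
\label{intro}
\end{equation}
For independent transitions we prove that all three terms are necessary. To our knowledge, this rate was not known. It does not follow from the theory of local fits. Treating the rounding as an arbitrary error of size $h$ gives only $h^{1-1/s}$ for the first term, and we show that regression on cell centres cannot do better than $h^{2(s-1)/(s+1)}$. For $s=3$ these orders are $h^{2/3}$ and $h$, against $h^2$ in Eq.~\eqref{intro}.

Our starting point is that rounding preserves order. We pass a trial map through the same noise and the same grid as the data, and ask how far it must be shifted to match the observed mean landing position. By monotonicity, that shift lies between the smallest and the largest local error of the trial map, up to a small remainder. Repeated correction therefore converges from any initial guess.

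Several ingredients come from other fields. Matching a model through the procedure that produced the data is the principle of indirect inference \cite{GMR}, and our iteration is a defect correction \cite{Stetter}. Nonlinear fitting is known to give sub-cell accuracy for interfaces reconstructed from exact volume fractions \cite{PP,CMS}. Finally, the variation of the map across cells plays the role that dither plays in quantization \cite{Schuchman}.

Section~\ref{sec2} constructs the estimator and derives its error. Section~\ref{sec3} checks the hypotheses for several chaotic maps, and Section~\ref{sec4} discusses what remains open. The Appendix contains a concentration estimate and the proofs concerning optimality.

\section{From transition counts to the Jacobian matrix}
\label{sec2}

We partition $\mathbb R^D$ into cells $X_j=h(j+[0,1)^D)$, $j\in\mathbb Z^D$, with centres $C_j$. The system produces $n\ge2$ transitions
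\[
y^t=f(x^t)+\xi^t,\qquad t=1,\dots,n .
\]
We keep only the number $N_{ij}$ of those with $x^t\in X_j$ and $y^t\in X_i$. Equivalently, we keep the occupation numbers $N_j=\sum_iN_{ij}$ and the transition matrix $P_{ij}=N_{ij}/N_j$. Empty columns play no role.

The noise $\xi^t$ is independent of $x^1,\dots,x^t$ and of the earlier noise. It has a fixed, known law, whose components satisfy $\E e^{\alpha\xi_a}\le e^{\alpha^2\sigma^2/2}$ for all real $\alpha$, where $0\le\sigma\le1$. This includes zero noise, centred bounded noise, and Gaussian noise, by which we always mean $\mathcal N(0,\sigma^2I)$.

The points $x^t$ have a common unknown density $\rho$. Fix an open cube $U$, and a closed cube $V\subset U$ on which $\nabla f$ is wanted. For some $s>1$ we assume
\begin{equation}
\|f\|_{C^s(U)}\le L,\qquad \|\rho\|_{C^{s-1}(U)}\le L,\qquad \rho\ge1/L\ \text{ on }U .
\label{smooth}
\end{equation}
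Here $C^s$ consists of functions with $\ell=\lceil s\rceil-1$ derivatives, the last of which are H\"older continuous with exponent $s-\ell$. The density has one derivative fewer than the map, as is the case for invariant densities of expanding maps. The map need not be invertible or expanding.

We consider two kinds of data. In \emph{ensemble data} the transitions are independent. In \emph{orbit data} we have $x^{t+1}=y^t$ (modulo 1 on a torus), the sequence is stationary, and
\begin{equation}
\bigl|\E[\phi(x^t)\mid x^{t+k}]-\E\phi(x^t)\bigr|\le L\theta^k\bigl(\sup|\phi|+\operatorname{Lip}\phi\bigr)
\label{mix}
\end{equation}
almost surely, for a fixed $\theta\in(0,1)$, all $k\ge1$ and all Lipschitz $\phi$ supported in $U$. This is exponential decay of correlations between Lipschitz and integrable observables \cite{MD,HS}. Ensemble data satisfy it trivially, and in both cases $(x^t)$ is a stationary Markov chain.

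Constants $K,c>0$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $s,D,L,\theta,U,V$. We write $\langle g\rangle_S$ for the Lebesgue average of $g$ on $S$, and $\osc_Sg=\sup_Sg-\inf_Sg$.

\subsection{Construction of the estimator}

We estimate one component $f_a$ at a time, on a \emph{window} $W$. This is a cube of side $r$ that meets $V$. It is divided into $m^D$ equal cubic \emph{blocks} $S$, each a union of cells, so $r$ is a multiple of $mh$. In this subsection and the next, $\|\cdot\|$ is the supremum norm on $W$, and polynomials have degree at most $\ell$.

By equivalence of norms on polynomials, there is $K_0=K_0(s,D)$ such that
\begin{equation}
\|\nabla p\|\le\frac{K_0}{r}\|p\|,\qquad
\osc_Sp\le\frac{K_0}{m}\|p\|,\qquad
\langle p^2\rangle_W^{1/2}\ge\frac{\|p\|}{K_0}.
\label{poly}
\end{equation}
We fix $m=\lceil4K_0^2\rceil$. The root mean square of the block averages $\langle p\rangle_S$ is then at least $\|p\|/(2K_0)$. Given numbers $(v_S)$, let $\Pi(v_S)$ be the polynomial whose block averages fit them best in the least-squares sense. Since an orthogonal projection does not increase the root mean square,
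\begin{equation}
\Pi(\langle p\rangle_S)=p,\qquad \|\Pi(v_S)\|\le2K_0\max_S|v_S| .
\label{fit}
\end{equation}

We first estimate the density. With $N_S=\sum_{X_j\subset S}N_j$, set
\[
\hat\rho=\Pi\Bigl(\frac{N_S}{n|S|}\Bigr).
\]
If some $N_S$ vanishes, or $\hat\rho$ is not positive on $W$, the estimator returns zero.

Next we describe the rounding. Let $Q(y)=h(\lfloor y/h\rfloor+\frac12)$, and let $\bar Q(y)=\E Q(y+\xi_a)$ be its average over the noise. The function $\bar Q$ is nondecreasing, with $\bar Q(y+h)=\bar Q(y)+h$. Moreover, for all $y$ and $u$,
\begin{equation}
|\bar Q(y)-y|\le\frac h2,\qquad
\int_y^{y+h}\bigl[\bar Q(v+u)-\bar Q(v)\bigr]dv=uh .
\label{stair}
\end{equation}
The identity holds because the integral equals $\int_y^{y+u}[\bar Q(v+h)-\bar Q(v)]dv$.

The observed mean landing position of cell $j$, and the one predicted by a trial polynomial $p$, are
\begin{equation}
Y_j=\sum_iP_{ij}\,C_{i,a},\qquad
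\hat Y_j(p)=\frac{\int_{X_j}\bar Q(p(x))\hat\rho(x)\,dx}{\int_{X_j}\hat\rho(x)\,dx}.
\label{means}
\end{equation}
On each block we form their discrepancy, and the shift that removes it:
\[
R_S(p)=\sum_{X_j\subset S}N_j\bigl[\hat Y_j(p)-Y_j\bigr],\qquad
\tau_S(p)=\inf\{v\in\mathbb R:\ R_S(p+v)\ge0\}.
\]
The function $v\mapsto R_S(p+v)$ is nondecreasing and runs from $-\infty$ to $\infty$, so $\tau_S(p)$ can be found by bisection. Finally we iterate
\begin{equation}
p_0=0,\qquad p_{k+1}=p_k+\Pi\bigl(\tau_S(p_k)\bigr),
\label{iter}
\end{equation}
and call $\hat p$ the result of $\lceil s\log_2(1/r)\rceil$ steps. The estimate of row $a$ of the Jacobian matrix on $W$ is $\nabla\hat p$.

\subsection{Error on a window}

Let $\lambda\ge1$ be a confidence parameter, and put $\delta=\sqrt{\lambda/(nr^D)}$.

\begin{theorem}
\label{local}
There is a constant $K$ with the following property. Suppose that $r,\delta\le1/K$ and that at least one of these conditions holds:
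\[
\text{(i) } h\le r^s;\qquad
\text{(ii) } \osc_Wf_a\ge Kh;\qquad
\text{(iii) the noise is Gaussian and }\sigma\ge h .
\]
Then, for ensemble or orbit data, with probability at least $1-Ke^{-\lambda}$,
\begin{equation}
\|\nabla\hat p-\nabla f_a\|\lesssim r^{s-1}+\frac{h+\sigma}{r}\sqrt{\frac{\lambda}{nr^D}} .
\label{localbound}
\end{equation}
\end{theorem}

Equation~\eqref{localbound} has no bias term of order $h/r$. The mesh enters as independent noise would, even when the dynamics is deterministic.

Let $p_*$ be the Taylor polynomial of $f_a$ at the centre of $W$. Then $\|f_a-p_*\|\lesssim r^s$ and $\|\nabla f_a-\nabla p_*\|\lesssim r^{s-1}$. The proof uses two lemmas. The first says that the mean landing position responds to shifts much smaller than a cell.

\begin{lemma}
\label{gain}
Suppose that $h>r^s$, and that (iii) holds or (ii) holds with $K$ large enough. Then for every block $S$, every real $v$ and every $u>0$,
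\[
\bigl\langle\bar Q(p_*+v+u)-\bar Q(p_*+v)\bigr\rangle_S\gtrsim u .
\]
\end{lemma}

\begin{proof}
Under (iii), Poisson summation gives
\[
\bar Q'(y)=1+2\sum_{k\ge1}e^{-2\pi^2k^2\sigma^2/h^2}\cos(2\pi ky/h)\ge\tfrac12 .
\]
Under (ii) we have $\osc_Wp_*\ge Kh-O(r^s)\ge Kh/2$. Let $G=\max_b\sup_S|\partial_bp_*|$, and let $b$ attain the maximum. Since $m$ is fixed, equivalence of norms gives $\osc_Wp_*\lesssim rG$ and $\|\nabla\partial_bp_*\|\lesssim G/r$. Hence $S$ contains a cube $S'$ of side $cr$ on which $G/2\le|\partial_bp_*|\le G$.

Along a segment crossing $S'$ in direction $b$, the function $p_*+v$ is monotone. It sweeps an interval of length at least $crG/2$, which exceeds $h$ when $K$ is large. That interval contains at least $crG/(4h)$ disjoint intervals of length $h$. Change variables and apply Eq.~\eqref{stair} to each of them. The integral of $\bar Q(p_*+v+u)-\bar Q(p_*+v)$ along the segment is then at least $cru/4$. Integrating over the other coordinates proves the claim, because the integrand is nonnegative on the rest of $S$.
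\end{proof}

The second lemma controls time averages over the window, and is proved in the Appendix. The general Bernstein inequality under condition \eqref{mix} loses logarithmic factors \cite{HS}. For observables with small support this loss can be avoided.

\begin{lemma}
\label{conc}
Let $r$ be small and $\delta\le1$. Let $W$ be divided into equal cubes of side at least $r^s$. Suppose that $\phi$ vanishes outside $W$, that $|\phi|\le1$, and that $\operatorname{Lip}\phi\le r^{-s}$ on each of these cubes. Then, with probability at least $1-4e^{-\lambda}$,
\[
\Bigl|\sum_{t=1}^n\phi(x^t)-n\int\phi\rho\Bigr|\lesssim nr^D(\delta+r^s).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{local}]
Put $\epsilon=r^s+(h+\sigma)\delta$ and $u=\Lambda\epsilon$. The constant $\Lambda\ge1$ is chosen below, and is large enough that $\|f_a-p_*\|\le u$. The implied constants in Steps 1--3 do not depend on it. We shall discard a bounded number of events, each of probability $O(e^{-\lambda})$. The main task is to show that on every block
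\begin{equation}
R_S(p_*-3u)<0<R_S(p_*+3u).
\label{signs}
\end{equation}

\emph{Step 1: the density.} Lemma~\ref{conc} with $\phi=1_S$ gives $N_S/(n|S|)=\langle\rho\rangle_S+O(\delta+r^s)$. In particular $N_S\asymp nr^D$. Comparing with the Taylor polynomial of $\rho$ and using Eq.~\eqref{fit}, we find $\|\hat\rho-\rho\|\lesssim r^{s-1}+\delta$. Thus $\hat\rho\ge1/(2L)$.

Let $Y^\rho_j(p)$ be the prediction in Eq.~\eqref{means} with $\rho$ in place of $\hat\rho$. For $p=p_*\pm3u$, the function $\bar Q(p)$ oscillates by $O(h)$ on a cell. The two normalized weights differ by $O(r^{s-1}+\delta)$ in $L^1$. Since $h\le r$,
\[
|\hat Y_j(p)-Y_j^\rho(p)|\lesssim h(r^{s-1}+\delta)\le\epsilon .
\]
Write $j(x)$ for the index of the cell containing $x$. For these two polynomials we obtain
\begin{equation}
R_S(p)=F_S(p)+M_S+O(nr^D\epsilon),
\label{split}
\end{equation}
where
\[
F_S(p)=\sum_t1_S(x^t)\bigl[Y^\rho_{j(x^t)}(p)-\bar Q(f_a(x^t))\bigr],\qquad
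M_S=\sum_t1_S(x^t)\bigl[\bar Q(f_a(x^t))-Q(y^t_a)\bigr].
\]

\emph{Step 2: the noise.} Given $x^t$ and the past, the bracket in $M_S$ is the sum of $-\xi^t_a$ and a centred variable confined to an interval of length $h$. By the Cauchy--Schwarz inequality and Hoeffding's lemma, its moment generating function is at most $e^{\alpha^2(h+\sigma)^2}$. Successive conditioning gives
\[
\E\exp\bigl(\alpha M_S-\alpha^2(h+\sigma)^2N_S\bigr)\le1 .
\]
Take $\alpha=\pm\delta/(h+\sigma)$ and apply Markov's inequality. With probability at least $1-2e^{-\lambda}$,
\[
|M_S|\le(h+\sigma)\,\delta\,(N_S+nr^D)\lesssim nr^D\epsilon .
\]

\emph{Step 3: the response.} We claim that
\begin{equation}
\pm F_S(p_*\pm3u)\gtrsim nr^Du .
\label{response}
\end{equation}
If $h\le r^s$, each bracket in $F_S$ equals $\pm3u+O(r^s)$, and the claim follows for large $\Lambda$.

Suppose that $h>r^s$. The smoothed function $\bar Q_u(y)=u^{-1}\int_0^u\bar Q(y+v)\,dv$ satisfies
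\[
\bar Q(y)\le\bar Q_u(y)\le\bar Q(y+u),\qquad \operatorname{Lip}\bar Q_u\le(u+h)/u .
\]
Define
\[
\psi(x)=1_S(x)\bigl[Y^\rho_{j(x)}(p_*+3u)-\bar Q_u(p_*(x)+u)\bigr].
\]
Since $f_a\le p_*+u$, we have $F_S(p_*+3u)\ge\sum_t\psi(x^t)$. By the definition of $Y_j^\rho$ and Lemma~\ref{gain},
\[
\int\psi\rho\ge\int_S\bigl[\bar Q(p_*+3u)-\bar Q(p_*+2u)\bigr]\rho\gtrsim r^Du .
\]
Also $|\psi|\lesssim u+h$, and on each cell $\operatorname{Lip}\psi\lesssim(u+h)r^{-s}$. Lemma~\ref{conc} therefore applies to a constant multiple of $\psi/(u+h)$, and gives
\[
\sum_t\psi(x^t)\ge nr^D\bigl[cu-O\bigl(u(\delta+r^s)\bigr)-O(\epsilon)\bigr].
\]
For small $r,\delta$ and large $\Lambda$ this proves Eq.~\eqref{response} with the upper signs. For the lower signs, use $1_S[Y_j^\rho(p_*-3u)-\bar Q_u(p_*-2u)]$ in place of $\psi$, together with $\bar Q(p_*-2u)\le\bar Q_u(p_*-2u)\le\bar Q(f_a)$.

We now fix $\Lambda$ so large that $F_S$ dominates the other terms of Eq.~\eqref{split}. This proves Eq.~\eqref{signs}, and hence $|\tau_S(p_*)|\le3u$.

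\emph{Step 4: the iteration.} By definition, $\tau_S(p+v)=\tau_S(p)-v$ for constants $v$, and $\tau_S(p)\ge\tau_S(q)$ whenever $p\le q$ on $S$. For any polynomial $p$, put $e=p_*-p$. On $S$ we have $p+\inf_Se\le p_*\le p+\sup_Se$, so
\[
\inf_Se-3u\le\tau_S(p)\le\sup_Se+3u .
\]
This holds for all $p$ at once, including the random iterates. By Eqs.~\eqref{poly} and \eqref{fit}, the errors $e_k=p_*-p_k$ satisfy
\[
\|e_{k+1}\|=\bigl\|\Pi\bigl(\langle e_k\rangle_S-\tau_S(p_k)\bigr)\bigr\|
\le2K_0\Bigl(\frac{K_0}{m}\|e_k\|+3u\Bigr)\le\frac12\|e_k\|+6K_0u .
\]
Since $\|e_0\|\lesssim1$, it follows that $\|\hat p-p_*\|\lesssim\epsilon$. The first inequality in Eq.~\eqref{poly} now gives Eq.~\eqref{localbound}.
\end{proof}

\subsection{The optimal rate}

For $0\le\kappa\le1$, let $\mathcal F_\kappa$ be the class of pairs $(f,\rho)$ that satisfy Eq.~\eqref{smooth} and have $|\nabla f_a|\ge\kappa$ on $V$ for every $a$. This allows $J$ to vanish when $D\ge2$, and $\kappa=0$ allows arbitrary critical points. Define
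\[
r_0=\begin{cases}h&\text{for Gaussian noise with }\sigma\ge h,\\
\min\{h/\kappa,\;h^{1/s}\}&\text{otherwise,}\end{cases}
\]
and
\begin{equation}
r_*=\max\Bigl\{r_0,\ \Bigl(\frac{\log n}{n}\Bigr)^{\frac1D},\ \Bigl(\frac{(h+\sigma)^2\log n}{n}\Bigr)^{\frac1{2s+D}}\Bigr\}.
\label{rstar}
\end{equation}
The following is our main result. Its constants do not depend on $n$, $h$, $\sigma$ or $\kappa$.

\begin{theorem}
\label{main}
Let $r_*$ be sufficiently small.

(a) For ensemble or orbit data from any $(f,\rho)\in\mathcal F_\kappa$, the iteration \eqref{iter} on windows of a suitable side $r\asymp r_*$ satisfies
\[
\sup_V\bigl|\widehat{\nabla f}-\nabla f\bigr|\lesssim r_*^{\,s-1}
\]
with probability at least $1-O(1/n)$. The same bound holds for the determinant and for every singular value.

(b) Let $L$ be sufficiently large, and consider ensemble data with Gaussian noise, where $\sigma=0$ or $\sigma\ge h$. For every estimator based on the counts $N_{ij}$, there is $(f,\rho)\in\mathcal F_\kappa$ for which
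\[
\sup_V\bigl|\widehat{\nabla f}-\nabla f\bigr|\gtrsim r_*^{\,s-1}
\]
with probability at least $1/4$. For $0<\sigma<h$ the same holds with $r_0$ replaced by $h$.
\end{theorem}

Since $h\le r_0\le h/\kappa$, the two bounds match at every noise level when $\kappa>0$ is fixed. This is Eq.~\eqref{intro}. For $\sigma=0$ and for $\sigma\ge h$ they match uniformly in $\kappa$.

\begin{proof}[Proof of (a)]
Let $r$ be the smallest multiple of $mh$ above $K'r_*$, with $K'$ a large constant, and let $\lambda=2\log n$. Then $\delta$ is small and $(h+\sigma)\delta\lesssim r^s$. Cover $V$ by $O(r^{-D})=O(n)$ disjoint windows.

If neither (i) nor (iii) holds, then $r_0=h/\kappa$ and $r^s<h$. Expand $f_a$ at a point of $W\cap V$. By Eq.~\eqref{poly}, its Taylor polynomial oscillates on $W$ by at least $r\kappa/K_0\ge K'h/K_0$, while the remainder is $O(h)$. So (ii) holds if $K'$ is large. Theorem~\ref{local} and a union bound give the estimate. Determinants and singular values are Lipschitz functions on bounded sets of matrices, which gives the last claim.
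\end{proof}

Part (b) is proved in the Appendix. For a deterministic map and fixed $\kappa>0$, the theorem identifies three regimes. With $\tilde n=n/\log n$, the optimal error is of order
\[
\begin{cases}
\tilde n^{-(s-1)/D},& \tilde n\le h^{-D/s},\\
(h^2/\tilde n)^{(s-1)/(2s+D)},& h^{-D/s}\le\tilde n\le h^{-(2s+D-2)},\\
h^{s-1},& \tilde n\ge h^{-(2s+D-2)}.
\end{cases}
\]
In the first, the partition costs nothing. The second begins while most cells are still unvisited. In the third, more data cannot improve the order of the error.

\subsection{Linear fits and unknown noise}

The estimator is nonlinear, and it uses the law of the noise. Both features are needed, even with unlimited data. To state this, let $\rho$ be uniform on $U$, and suppose that we know the exact columns
\[
P_{ij}=\bigl\langle\Pr(f(\cdot)+\xi\in X_i)\bigr\rangle_{X_j},\qquad X_j\subset U .
\]
We take $\kappa=1$, $L$ large and $h$ small. The proofs are in the Appendix.

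\begin{proposition}
\label{linear}
Let $D=1$, $\sigma=0$ and $z\in V$. Any estimate of $f'(z)$ of the form $\sum_jw_jY_j$, with weights independent of $f$, has worst-case error $\gtrsim h^{2(s-1)/(s+1)}$.
\end{proposition}

This covers local polynomial regression on cell centres, with any degree and any preassigned bandwidth. For every $s>1$, such fits lose a power of $h$ against Theorem~\ref{main}.

\begin{proposition}
\label{unknown}
Consider pairs of maps $f,\tilde f$ that give the same exact columns under two possibly different centred noises bounded by $h$. Let $\Delta$ be the supremum of $\sup_V|\nabla f-\nabla\tilde f|$ over such pairs. Then $\Delta\lesssim h^{s-1}$ if $s\le3$, and $\Delta\gtrsim h^{3-3/s}$ if $s>3$.
\end{proposition}

Since $3-3/s<s-1$ for $s>3$, the matrix determines the Jacobian to order $h^{s-1}$ under such unknown noise if and only if $s\le3$.

\section{Jacobian matrix of chaotic maps}
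\label{sec3}

We now apply the theorems to the maps studied in \cite{GSLCS}, and to noisy expanding maps. Constants may depend on the map, and $h$ is small. All statements are analytical.

\subsection{One-dimensional chaotic maps}

We take $\sigma=0$ and $n/\log n\ge h^{1-2s}$. With $\lambda=\log n$ and $r\ge h$, the second term of Eq.~\eqref{localbound} is then at most $h^{s-1}$. The bounds below hold with probability $1-O(1/n)$, for any chosen $s>1$.

\subsubsection{Ulam and Chebyshev maps}

The Chebyshev map $T_N(x)=\cos(N\arccos x)$, $N\ge2$, has invariant density $1/(\pi\sqrt{1-x^2})$. Thus Eq.~\eqref{smooth} holds whenever $\overline U\subset(-1,1)$. Write $x=\cos\vartheta$ with $\vartheta$ uniform on the circle, so that the dynamics is $\vartheta\mapsto N\vartheta$. Given the angle after $k$ steps, the initial angle is uniform on $N^k$ equally spaced points. The error of a Riemann sum then gives Eq.~\eqref{mix} with $\theta=1/N$. The Ulam map $1-2x^2$ is conjugate to $T_2$ by $x\mapsto-x$.

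These maps are polynomials with nondegenerate critical points. On a window containing $z$, equivalence of norms gives
\[
\osc_Wf\gtrsim r|f'(z)|+r^2|f''(z)|\gtrsim r|f'(z)|+r^2 .
\]
Condition (ii) therefore holds for some $r\asymp h/(|f'(z)|+\sqrt h)$. With this window, one orbit yields
\begin{equation}
|\hat p'(z)-f'(z)|\lesssim\Bigl(\frac{h}{|f'(z)|+\sqrt h}\Bigr)^{s-1}.
\label{cheb}
\end{equation}
For the Ulam map this includes the critical point and the whole interval $|z|<1/4$. There $1/|J|>1$, so no single transition probability can represent it.

\subsubsection{Continued fraction and cusp maps}

The map $x\mapsto1/x-\lfloor1/x\rfloor$ has invariant density $1/((1+x)\log2)$. For this map, Eq.~\eqref{mix} is the Gauss--Kuzmin--L\'evy theorem for Lipschitz functions \cite{IK}. If $\overline U$ lies inside one branch, a single orbit gives $f'$ with error $O(h^{s-1})$.

The cusp map $1-2|x|^{1/2}$ has a neutral fixed point, and we do not claim Eq.~\eqref{mix} for it. With uniform ensemble data the error is $O(h^{s-1})$, provided that $\overline U\subset(-1,1)$ avoids the cusp.

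\subsection{Two-dimensional coupled Chebyshev maps}

For a fixed coupling $0<\varepsilon<1$, let
\[
f_1=(1-\varepsilon)T_N(x_1)+\varepsilon T_N(x_2),\qquad
f_2=(1-\varepsilon)T_N(x_2)+\varepsilon T_N(x_1).
\]
On a square the oscillations of the two summands add. Hence $\osc_Wf_a\gtrsim r(|T_N'(z_1)|+|T_N'(z_2)|)+r^2$ for $z\in W$. Take noiseless uniform ensemble data with $n/\log n\ge h^{-2s}$. Choosing the window as for Eq.~\eqref{cheb}, we obtain all four entries of $\nabla f(z)$ with error
\[
\lesssim\Bigl(\frac{h}{|T_N'(z_1)|+|T_N'(z_2)|+\sqrt h}\Bigr)^{s-1},
\]
with probability $1-O(1/n)$. The determinant $J=(1-2\varepsilon)T_N'(x_1)T_N'(x_2)$ vanishes along lines. The order $h^{s-1}$ persists on these lines, except where they cross. This covers the weakly unstable regions in which $B_j$ was found to be inaccurate \cite{GSLCS}.

\subsection{Expanding maps with noise}

Let $f$ be a map of the $D$-torus with $s\ge2$ continuous derivatives, $s$ an integer, and let $\|(\nabla f)^{-1}\|\le\gamma<1$. Let the noise be centred with $|\xi|\le\sigma\le1/8$, and let $1/h$ be an integer. The landing cells of a small window lie in a set of diameter less than $1/2$. They can thus be lifted to $\mathbb R^D$ up to a common integer translation, which does not change $\nabla\hat p$.

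Our hypotheses hold uniformly in the noise, by a standard argument (compare \cite{BY,Liverani}). Let $\mathcal P_\xi$ be the Perron--Frobenius operator followed by convolution with the noise. For $g>0$ put $H_k(g)=\operatorname{ess\,sup}\|\nabla^kg\|/g$. Convolution does not increase $H_k$, so differentiating the sum over preimages gives
\[
H_k(\mathcal P_\xi g)\le\gamma^kH_k(g)+K\sum_{l<k}H_l(g),\qquad1\le k\le s-1 .
\]
By induction on $k$, the iterates of the uniform density are bounded in $C^{s-1}$ and bounded away from zero.

Let $\mathcal C$ be the set of densities with $H_1\le\beta$, where $\beta=1+K/(1-\gamma)$. Their images have $H_1\le\gamma\beta+K<\beta$. Each image can therefore be written as $\eta+(1-\eta)g$, with $g\in\mathcal C$ and a fixed $\eta>0$. So the $k$th iterates of any two members of $\mathcal C$ differ uniformly by $O((1-\eta)^k)$. They converge to a stationary density $\rho$ that satisfies Eq.~\eqref{smooth} and $H_1(\rho)\le\beta-1$.

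If $\sup|\phi|+\operatorname{Lip}\phi\le1$, the normalization of $(2+\phi)\rho$ lies in $\mathcal C$. The conditional expectation in Eq.~\eqref{mix} is $\mathcal P_\xi^k(\phi\rho)/\rho$, so that condition follows. Every row of $\nabla f$ has length at least one. A single stationary orbit therefore gives the rate \eqref{intro}, uniformly down to $\sigma=0$.

\section{Conclusions}
\label{sec4}

Transition counts determine the whole Jacobian matrix of a map, and with it the dissipation and instability fields, in any dimension. The iteration \eqref{iter} recovers it from an ensemble or from one mixing orbit, without knowledge of the sampling density. For ensembles, the length $r_*$ of Eq.~\eqref{rstar} gives the best possible order of the error, and shows how much data a given partition can use.

Several questions remain. For orbit data we have proved the full upper bound, but our only lower bound is the mesh term in the noiseless case, noted in the Appendix. Consecutive transitions might carry extra information. For $0<\sigma<h$ we have not determined the sharp dependence on $\kappa$, and for unknown noise with $s>3$ we give only a lower bound. The hypotheses also require a smooth positive density, which excludes orbit data on fractal attractors.

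The results concern orders of magnitude. The window size depends on $s$ and $\kappa$, the constants have not been optimized, and we have not tested the estimator numerically. Choosing the window from the data, and measuring the performance on coarse grids, are natural next steps.

\section*{Appendix: Concentration along an orbit and limits of accuracy}

\subsection*{Proof of Lemma~\ref{conc}}

We combine Bernstein's blocking method with Kac's moment argument \cite{FP}. Fix $c_0>0$ such that the closed $c_0$-neighbourhood of every small window lies in $U$, and put $\eta=c_0\theta^{k/2}$.

The function $(1-\operatorname{dist}(\cdot,W)/\eta)_+$ dominates $1_W$. Its mean is $O(r^D+\eta)$ and its Lipschitz constant is $1/\eta$. Hence Eq.~\eqref{mix} gives
\begin{equation}
\Pr(x^t\in W\mid x^{t+k})\lesssim r^D+\theta^{k/2},
\label{returns}
\end{equation}
which is also trivially true for $k=0$.

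Next let $\chi=\min\{1,d/\eta\}$, where $d$ is the distance to the faces of the small cubes. The functions $\chi\phi\pm(1-\chi)$ enclose $\phi$, are supported in $U$, and have Lipschitz constants $O(1/\eta+r^{-s})$. The faces lie in $O(r^{-s})$ hyperplanes, so the two means differ by $O(\eta r^{-s})$. Applying Eq.~\eqref{mix} to both functions gives
\begin{equation}
\Bigl|\E[\phi(x^t)\mid x^{t+k}]-\int\phi\rho\Bigr|\lesssim r^{-s}\theta^{k/2}.
\label{forget}
\end{equation}
Continue the chain beyond time $n$, and let $\mathcal G_t$ be generated by $x^t,x^{t+1},\dots$. By the Markov property, both bounds remain true with conditioning on $\mathcal G_{t+k}$.

Divide $\{1,\dots,n\}$ into consecutive intervals $I$ of length $T=\lceil r^{-D}\rceil$, the last possibly shorter. There are at most $2nr^D$ of them. Put $\Sigma_I=\sum_{t\in I}\phi(x^t)$ and $\mathcal G_I=\mathcal G_{\max I+T+1}$. For every integer $q\ge1$,
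\[
\E\bigl[|\Sigma_I|^q\mid\mathcal G_I\bigr]\le q!\sum_{t_1\le\dots\le t_q\text{ in }I}
\E\Bigl[\prod_{i=1}^q1_W(x^{t_i})\Bigm|\mathcal G_I\Bigr]\le q!\,K^q .
\]
For the last step, condition on $\mathcal G_{t_2}$ and sum over $t_1$, then condition on $\mathcal G_{t_3}$ and sum over $t_2$, and so on. By Eq.~\eqref{returns}, each sum contributes a factor $O(Tr^D+\sum_k\theta^{k/2})=O(1)$.

By Eq.~\eqref{forget}, $|\E[\Sigma_I\mid\mathcal G_I]-\E\Sigma_I|\lesssim Tr^{-s}\theta^{T/2}\lesssim r^s$. Expanding the exponential about the conditional mean, we find for $|\alpha|\le c$ that
\[
\E\bigl[e^{\alpha(\Sigma_I-\E\Sigma_I)}\mid\mathcal G_I\bigr]\le e^{K(\alpha^2+|\alpha|r^s)} .
\]
Let $\Sigma$ be the sum of $\Sigma_I-\E\Sigma_I$ over every second interval. All terms of this sum later than $I$ are $\mathcal G_I$-measurable. Conditioning successively, from the earliest interval on, gives
\[
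\E e^{\alpha\Sigma}\le\exp\bigl(2Knr^D(\alpha^2+|\alpha|r^s)\bigr).
\]
Take $\alpha=\pm c\delta$ and recall that $\lambda=nr^D\delta^2$. Markov's inequality gives $|\Sigma|\lesssim nr^D(\delta+r^s)$ with probability at least $1-2e^{-\lambda}$. Adding the odd and the even intervals proves the lemma.\qed

\subsection*{Proof of Theorem~\ref{main}(b)}

We use the standard reduction to testing between maps that differ by small bumps \cite{Tsybakov}. Fix a smooth $\varphi$ with compact support in $(0,1)^D$, with $|\varphi|\le1$ and $\partial_1\varphi=1$ at the centre. For a cube $Z=w+[0,r)^D\subset V$, put
\[
g_Z(x)=\eta r^s\varphi\bigl((x-w)/r\bigr),
\]
where $\eta$ is a small constant. Signed sums of such bumps on disjoint cubes have $C^s$ norm $O(\eta)$, and $\partial_1g_Z=\eta r^{s-1}$ at the centre of $Z$.

In all constructions $f_a=2x_a$ for $a\ge2$. Unless stated otherwise, the density is the uniform density $\rho_0$ on $U$. It suffices to treat each length in Eq.~\eqref{rstar} when it is the largest.

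\emph{The length $h$.} Let $Z$ be a cell. The diffeomorphism $\Phi(x)=x+g_Z(x)e_1$ maps every cell onto itself, and carries the density $\rho_0(1+\partial_1g_Z)$ to $\rho_0$. Hence the pairs $(2x,\rho_0)$ and $(2\Phi,\rho_0(1+\partial_1g_Z))$ give the same law of the counts, for any noise. Both lie in $\mathcal F_1$, and their Jacobian matrices differ by $2\eta h^{s-1}$ at the centre of $Z$. For one of them, the estimator errs by at least half of this with probability at least $1/2$.

This obstruction also applies to noiseless orbits. The maps $f=2x\bmod1$ and $\Phi^{-1}\circ f\circ\Phi$ generate the same process of cell labels. If $Z$ is disjoint from $f(Z)$, their Jacobian matrices differ on $Z$ by the same amount.

\emph{The length $r_0$, for $\sigma=0$.} Put $\kappa'=h/r_0$, so that $\kappa\le\kappa'\le1$ and $r_0^{s-1}\le\kappa'$. Let $Z$ have side $r_0/8$ and centre $z$, and let $f_1=2\kappa'(x_1-z_1)+h/2$. We have $|g_Z|\le\eta h$ and $|\nabla g_Z|\lesssim\eta\kappa'$. Both $f_1$ and $f_1+g_Z$ therefore give members of $\mathcal F_\kappa$, and both map $Z$ into $(0,h)$. The counts coincide, while the derivatives differ by a constant times $r_0^{s-1}$.

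\emph{The second length.} Choose $r$ so that a cube of side $r$ has probability $q=\log n/(2n)$. Place $M\asymp n/\log n$ disjoint such cubes in $V$. The number of cubes containing no $x^t$ has mean $M(1-q)^n\gtrsim\sqrt n/\log n$. Its variance is at most its mean, because $(1-2q)^n\le(1-q)^{2n}$. So for large $n$ some cube is empty with probability at least $1/2$.

Let $f_1=2x_1+\sum_Z\pm g_Z$, with independent fair signs. Given the starting points, the sign of the first empty cube is independent of the data. The error at its centre is thus at least $\eta r^{s-1}$ with conditional probability at least $1/2$. Some choice of signs then gives the claim.

\emph{The third length.} Let $r=((h+\sigma)^2\log n/n)^{1/(2s+D)}$. As it is the largest length, $r\ge h$ and $r^s\le h+\sigma$. Place $M\asymp r^{-D}$ disjoint cubes in $V$, so that $\log M\gtrsim\log n$. Let $\mathbb P_0$ be the law of one observed transition for $f_1=2x_1+h/2$, and $\mathbb P_Z$ its law for $f_1+g_Z$. With $\epsilon=\eta r^s$, we claim that the relative entropy satisfies
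\begin{equation}
\mathrm{KL}(\mathbb P_Z\,\|\,\mathbb P_0)\lesssim r^D\epsilon^2/(h+\sigma)^2 .
\label{kl}
\end{equation}
Revealing more information can only increase it. If $\sigma\ge h/4$, reveal $x$ and $y$. The Gaussian formula $\int g_Z^2\rho_0/(2\sigma^2)$ then gives Eq.~\eqref{kl}.

If $\sigma<h/4$, then $\epsilon\le h/4$ for small $\eta$. Reveal $x_2,\dots,x_D$, and condition on them and on the cell of $x_1$. The other components of $y$ carry no further information. The conditional laws differ only if the starting cell meets $Z$, which has probability $O(r^D)$. After translation by a multiple of $h$, the variable $f_1(x)$ is uniform on $[h/2,5h/2)$.

Let $\pi_k$ and $\pi_k'$ be the conditional probabilities of $y_1\in[kh,(k+1)h)$ without and with the bump. Their relative entropy is $\sum_k\Psi(\pi_k',\pi_k)$, where
\[
\Psi(b',b)=b'\log\frac{b'}b-b'+b\le\min\Bigl\{\frac{(b'-b)^2}{b},\ (b+b')\log^2\frac{b'}b\Bigr\}.
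\]
For $k=0,1,2$, the value $f_1(x)$ lies in the middle half of the $k$th interval with probability at least $1/8$. Hence $\pi_k\ge1/16$. The unperturbed density of $y_1$ is at most $1/(2h)$, so $|\pi_k'-\pi_k|\le2\epsilon/h$. These three terms contribute $O(\epsilon^2/h^2)$.

The other terms vanish if $\sigma=0$. Otherwise let $\gamma_x$ and $\gamma_x'$ be the Gaussian densities of variance $\sigma^2$ centred at $f_1(x)$ and $f_1(x)+g_Z(x)$. Since $\Psi$ is convex and homogeneous, those terms sum to at most the average over $x_1$ of $\int_{y\notin[0,3h)}\Psi(\gamma_x',\gamma_x)\,dy$. On this region either centre $\mu$ satisfies $|y-\mu|\ge h/4$ and $|\log(\gamma_x'/\gamma_x)|\le2\epsilon|y-\mu|/\sigma^2$. The integral is therefore at most
\[
\frac{8\epsilon^2}{\sigma^4}\,\E\bigl[\xi_1^2\,1_{|\xi_1|\ge h/4}\bigr]
\le\frac{8\epsilon^2}{\sigma^4}\cdot\frac{16\,\E\xi_1^4}{h^2}=\frac{384\,\epsilon^2}{h^2}.
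\]
This proves Eq.~\eqref{kl}.

For $n$ transitions the relative entropy is thus $O(\eta^2\log n)$. By Fano's inequality, any rule for identifying $Z$ fails with average probability at least $1-(O(\eta^2\log n)+\log2)/\log M$. This exceeds $1/2$ for small $\eta$ and large $n$. An estimate with uniform error below $\eta r^{s-1}/2$ would identify $Z$, which completes the proof.\qed

\subsection*{Proof of Proposition~\ref{linear}}

Here $Y_j=\langle Q(f)\rangle_{X_j}$. Let $e(f)=\sum_jw_jY_j-f'(z)$, and let $\mathcal E=\sup_f|e(f)|$. Comparing $f$ with $f+h$ gives $h|\sum_jw_j|\le2\mathcal E$. We use
\[
Q(y)-y=\sum_{k\ne0}\frac{h}{2\pi ik}e^{2\pi iky/h},\qquad
\omega=h^{\frac{s-1}{s+1}},\qquad
\hat w=\sum_jw_je^{2\pi i\omega(C_j-z)/h}.
\]

First take $f=(2+\omega)(x-z)+v$ with $0\le v\le h$. As a function of $v$, the error is the sum of a constant, $v\sum_jw_j$, and $\sum_jw_j\langle Q(f)-f\rangle_{X_j}$. The first Fourier coefficient of the last term is therefore at most $3\mathcal E$ in modulus. Since $e^{4\pi i(C_j-z)/h}$ does not depend on $j$, this reads
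\[
\frac{h\sin\pi\omega}{2\pi^2(2+\omega)}\,|\hat w|\le3\mathcal E .
\]

Next take $f=2(x-z)+v+\epsilon\sin(2\pi\omega(x-z)/h)$ with $\epsilon=c(h/\omega)^s$, which is in the class. Averaging over $v\in[0,h]$ removes the rounding term. Subtracting the case $\epsilon=0$ gives
\[
\epsilon\,\Bigl|\frac{\sin\pi\omega}{\pi\omega}\operatorname{Im}\hat w-\frac{2\pi\omega}{h}\Bigr|\le2\mathcal E .
\]
The two bounds imply $1\lesssim\mathcal E\,[\omega^{-2}+(\omega/h)^{s-1}]=2\mathcal E\,h^{-2(s-1)/(s+1)}$.\qed

\subsection*{Proof of Proposition~\ref{unknown}}

\emph{The case $s\le3$.} We sum along rows of cells, as is done for volume fractions in \cite{PP,CMS}. Fix $z\in V$ and a component $a$. Equal columns imply $|f-\tilde f|\lesssim h$ near $V$. Interpolation with the $C^s$ bound gives $|\nabla f-\nabla\tilde f|\lesssim h^{1-1/s}$. After relabelling and reflecting the source coordinates, we thus have $\partial_1f_a,\partial_1\tilde f_a\ge c$ on a box of cells around $z$, of size independent of $h$.

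Write $x=(x_1,x')$, and define $H$ by $f_a(H(y,x'),x')=y$. Define $\tilde H$ likewise. Both are bounded in $C^s$ on a fixed neighbourhood of $(f_a(z),z')$. In this neighbourhood take $y\in h\mathbb Z$ and a cell $X'$ in the variables $x'$, with centre $C'$. Consider the row of cells of the box lying over $X'$, which starts at $x_1=x_1^-$. Then
\[
x_1^-+h\sum_{j\text{ in the row}}\ \sum_{i:\,C_{i,a}<y}P_{ij}
=\E\bigl\langle H(y-\xi_a,\cdot)\bigr\rangle_{X'}=:\bar H(y,C').
\]
The function $\bar H$ is the convolution of $H$ with a centred probability measure of radius $O(h)$. It is bounded in $C^s$, and $\|\bar H-H\|_{C^1}\lesssim h^{s-1}$ because $s-1\le2$.

The difference of the two convolved functions vanishes on a grid of mesh $h$. Its Taylor polynomial at any point is then $O(h^s)$ at $(\ell+1)^D$ neighbouring grid points, so its $C^1$ norm is $O(h^{s-1})$. It follows that $\|H-\tilde H\|_{C^1}\lesssim h^{s-1}$, and $|f_a(z)-\tilde f_a(z)|\lesssim\min\{h,h^{s-1}\}$. Finally, $\nabla f_a=(1,-\nabla_{x'}H)/\partial_yH$, evaluated at $(f_a(x),x')$, and $\nabla H$ is H\"older continuous with exponent $\min\{1,s-1\}$. Hence $|\nabla f_a(z)-\nabla\tilde f_a(z)|\lesssim h^{s-1}$.

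\emph{The case $s>3$.} It suffices to take $D=1$, since further components may be taken to be $2x_a$, without noise. Let $R=h^{1/s}$, let $\eta$ be small, and let $\xi=\pm h/8$ with equal probabilities. Put
\[
H(y)=\frac y2-\frac h4+\eta h\sin\frac yR,\qquad
\tilde H(y)=\E H(y-\xi)=\frac y2-\frac h4+\eta h\cos\frac h{8R}\,\sin\frac yR .
\]
The maps $f=H^{-1}$ and $\tilde f=\tilde H^{-1}$ are bounded in $C^s(U)$ and have slopes close to $2$. Give $f$ the noise $\xi$, and give $\tilde f$ no noise.

For $y=kh$, the three points $H(y\pm h/8)$ and $\tilde H(y)$ lie at distance less than $h/4$ from $kh/2-h/4$. They therefore lie in one cell. The fraction of $X_j$ to the left of a point is an affine function of that point, as long as it stays in one cell. So the two systems have the same probability of passing from $X_j$ to below $y$, and their matrices coincide.

At a zero of $\sin(y/R)$ we have $H=\tilde H$ and
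\[
|H'-\tilde H'|=\frac{\eta h}R\Bigl(1-\cos\frac h{8R}\Bigr)\asymp h^{3-3/s}.
\]
For small $h$, some such point $H(y)$ lies in $V$, and there $|f'-\tilde f'|\asymp h^{3-3/s}$.\qed

\end{document}
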